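\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\MM}{\mathfrak M}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\law}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\tv}[1]{\left\|#1\right\|_{\mathsf{TV}}}
\newcommand{\ff}[2]{#1^{\downarrow #2}}

\title{Limit Profile for Rewiring Dynamics on Perfect Matchings}
\author{Claude}
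\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A step of the $k$-PM RW, a random walk (RW) on the perfect matchings (PMs) of $2n$ objects, rematches $k$ random pairs uniformly. Olesker-Taylor proved cutoff when $k\ll n$. We find the distance from equilibrium up to $o(1)$, for every $2\le k\le n$ and at every time. From the second step onwards, it is the total variation distance between $\Poi(\frac12+u)$ and $\Poi(\frac12)$, where $u$ is the expected number of initial pairs which have never been broken. For $k<n$, the walk is also mixed at the moment when the last initial pair breaks.

The same formula holds from the third step onwards for the walk driven by an arbitrary cycle structure. The proofs rest on a new bound for zonal spherical functions, which we deduce from a new bound for characters of the symmetric group. The latter also settles the character bound conjectured by Olesker-Taylor, Teyssier and Th\'evenin for permutations with $\omega(\sqrt n)$ fixed points.
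\end{abstract}

\begin{quote}\small
\emph{Keywords:} limit profile, cutoff, perfect matchings, zonal spherical functions, character bounds

\emph{MSC 2020 subject classifications:} 20C30; 60B15; 60C05; 60J10
\end{quote}

\tableofcontents

\section{Introduction}

\subsection{Model Set-Up}

Let $\MM_n$ be the set of perfect matchings (\emph{PM}s) of $[2n]$, each regarded as a set of $n$ pairs, and let $\pi$ be the uniform law on $\MM_n$. The union of two PMs $\eta$ and $\eta'$ consists of alternating cycles. Their half-lengths form a partition $\rho\vdash n$, the \emph{cycle structure} (\emph{CS}) of $\eta'$ relative to $\eta$. Write $f(\rho)$ for the number of parts equal to $1$, so that $f(\rho)=|\eta\cap\eta'|$.

\begin{defn}[Rewiring Walks]
We study two random walks (\emph{RW}s) $(M_t)_{t\ge0}$ on $\MM_n$.
\begin{itemize}
\item The \emph{$k$-PM RW}, for $2\le k\le n$, selects $k$ of the current pairs uniformly and replaces them with a uniform PM of their $2k$ objects.
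\item The \emph{quenched RW} driven by CSs $\rho_1,\rho_2,\dots$ takes $M_i$ uniform among the PMs with CS $\rho_i$ relative to $M_{i-1}$. We abbreviate $f_i:=f(\rho_i)$.
\end{itemize}
\end{defn}

Both walks commute with the transitive action of the symmetric group $\Sym_{2n}$, so we start them from a fixed PM $\id$. Conditionally on the CSs of its steps, which are independent and identically distributed, the $k$-PM RW is a quenched RW.

\begin{defn}[Unbroken Pairs]
Let $U_t:=M_0\cap\dots\cap M_t$ and $u_t:=\EE|U_t|$. Let $T:=\min\{t:U_t=\emptyset\}$.
\end{defn}

A selected pair is formed again with probability $1/(2k-1)$. Hence, for the two walks respectively,
\[
u_t=n\Bigl(1-\frac\kappa n\Bigr)^t\quad\text{with}\quad\kappa:=k-\frac k{2k-1},
\qquad\text{and}\qquad
u_t=n\prod_{i=1}^t\frac{f_i}n .
\]
Limits are taken as $n\to\infty$, logarithms are natural and $\ff nj:=n(n-1)\cdots(n-j+1)$.

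\subsection{Mixing and Profile Definitions}

Write $d(t):=\tv{\law(M_t)-\pi}$ for the total variation (\emph{TV}) distance from equilibrium. There is \emph{cutoff} at time $t_*$ if $d(\lfloor(1-\delta)t_*\rfloor)\to1$ and $d(\lceil(1+\delta)t_*\rceil)\to0$ for all $\delta\in(0,1)$. A \emph{limit profile} describes the values which $d$ takes in between.

\begin{defn}[Profile Function]
For $u\ge0$, let $\Phi(u):=\tv{\Poi(\tfrac12+u)-\Poi(\tfrac12)}$.
\end{defn}

The function $\Phi$ is continuous, with $\Phi(0)=0$ and $\Phi(u)\to1$ as $u\to\infty$.

\subsection{Main Theorems}

Olesker-Taylor \cite[Theorem 1.5]{OT} proved that the $k$-PM RW has cutoff at $\frac n\kappa\log n$ when $2\le k\ll n$. Our main theorem removes the restriction on $k$ and identifies the distance itself.

\begin{thm}[Limit Profile for the $k$-PM RW]\label{thm:main}
The $k$-PM RW satisfies
\[
\sup_{2\le k\le n}\ \sup_{t\ge2}\ \bigl|d(t)-\Phi\bigl(n(1-\kappa/n)^t\bigr)\bigr|\to0 .
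\]
Moreover, $d(1)=\tv{\law(n-k+Z)-\law(Z)}+o(1)$ uniformly in $k$, where $Z\sim\Poi(\frac12)$.
\end{thm}

Put $a_n:=-\log(1-\kappa/n)$. The theorem has the following consequences.
\begin{itemize}
\item If $k\ll n$, then $d(\lfloor(\log n+c)/a_n\rfloor)\to\Phi(e^{-c})$ for each $c\in\mathbb R$, so the window has order exactly $n/k$. If $k\ll n/\log n$, then $a_n$ may be replaced by $\kappa/n$.
\item If $n-k=n^{1-o(1)}$, then there is cutoff at $(\log n)/a_n$. The window is bounded when $k\asymp n$.
\item If $n-k\le n^{1-\delta}$ for a fixed $\delta\in(0,1)$, then $d(t)\to0$ for each fixed $t>1/\delta$.
\end{itemize}

An extension of cutoff to prescribed CSs is proposed in \cite[\S7.4]{OT}. We prove it together with the profile, and with no assumption on how the CSs average over time.

\begin{thm}[Limit Profile for Quenched RWs]\label{thm:quenched}
The quenched RW satisfies $d(t)=\Phi(u_t)+o(1)$ uniformly over each of the following families.
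\begin{enumerate}
\item[(a)] All $t$ and all sequences of CSs with $f_i\ge n^{1/2+\eps}$ for every $i$, where $\eps>0$ is fixed.
\item[(b)] All $t\ge3$ and all constant sequences $\rho_i=\rho$, with no condition on $\rho\vdash n$.
\end{enumerate}
\end{thm}

Neither the exponent $\frac12$ in (a) nor the time $3$ in (b) can be lowered; see Remark~\ref{rmk:sharp}. We do not determine $d(2)$ for a general CS with at most $n^{1/2+o(1)}$ fixed points.

\begin{thm}[Mixing at the Hitting Time]\label{thm:hit}
We have $\tv{\law(M_T)-\pi}\to0$ for the $k$-PM RW, uniformly over $2\le k\le n-1$. The same holds uniformly over the quenched RWs of Theorem~\ref{thm:quenched}(a) which have $f_i<n$ for infinitely many $i$.
\end{thm}

Our method also gives a result on permutations. For $\mu\vdash n$, let $\chi^\mu$ be the corresponding irreducible character of $\Sym_n$, let $d_\mu$ be its degree and let $\hat\chi^\mu:=\chi^\mu/d_\mu$.

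\begin{thm}[Character Bound]\label{thm:char}
There is a constant $C_0$ such that, for all large $n$, all $\mu\vdash n$ and all $\sigma\in\Sym_n$ with $f\ge C_0\sqrt n$ fixed points,
\[
|\hat\chi^\mu(\sigma)|\le d_\mu^{-\log(n/f)/\log n}.
\]
\end{thm}

\subsection{Related Previous Work}

Diaconis and Holmes \cite{DH} proved cutoff for the walk which rewires two pairs. Ceccherini-Silberstein, Scarabotti and Tolli \cite{CST} treat this walk through the associated Gelfand pair. The case $2\le k\ll n$ is due to Olesker-Taylor \cite{OT}, who builds on Berestycki and \c Seng\"ul \cite{BS}. We know of no earlier limit profile or hitting-time theorem for these walks, even when $k=2$, and of no earlier cutoff result when $k\asymp n$.

\medskip

More is known for conjugacy-invariant RWs on $\Sym_n$, starting with Diaconis and Shahshahani \cite{DS}. Teyssier \cite{Tey20} found the Poisson profile for transpositions, and Nestoridi and Olesker-Taylor \cite{NO} extended it to cycles of length $o(n)$. Olesker-Taylor, Teyssier and Th\'evenin \cite{OTT} proved the bound of Theorem~\ref{thm:char} for $f\ge\delta n$ and conjectured it for $f\gg\sqrt n$. Teyssier \cite{Tey26} then obtained the profile for classes with $f\ge\delta n$. The ranges of $f$ in Theorem~\ref{thm:quenched} go beyond those covered by these profile results for permutations.

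\medskip

Jain and Sawhney \cite{JS} proved that random transpositions are mixed once every card has been touched. Shang, Shen, Zeng and Zhang \cite{SSZZ} extended this to $k$-cycles with $k\ll n/(\log n)^4$ or $1\le n-k\ll\sqrt n$. Theorem~\ref{thm:hit} is the analogue for PMs, with no gap in the range of $k$.

\section{Outline of Approach and Comparison with \cite{OT}}

\paragraph{\S\ref{sec:red}: Reduction to Eigenvalues.}
The eigenspaces are indexed by partitions $\lambda\vdash n$. We sort them by their \emph{level} $n-\lambda_1$, which is a polynomial degree in the indicators of pairs.

\paragraph{\S\ref{sec:low}: Low Levels.}
The kernels are nearly diagonal on monomials, modulo lower degrees. This gives asymptotics for the eigenvalues up to level a small power of $n$.

\paragraph{\S\ref{sec:char}: Characters.}
As in \cite{OTT}, we remove the fixed points of a permutation by the branching rule and apply the Larsen--Shalev bound \cite{LS} to what is left. The removal is controlled there by the Naruse hook length formula. We use instead a one-step estimate for a Markov chain on Young diagrams. A permutation with many fixed points is first replaced by a product of its conjugates; a probabilistic bootstrap from large to small supports is also used in \cite{OTT}.

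\paragraph{\S\ref{sec:high}: High Levels.}
Orienting the pairs at random expresses each eigenvalue as an average of normalised characters of $\Sym_n$. A second-moment bound on the weights transfers the estimates of \S\ref{sec:char} to PMs.

\paragraph{\S\ref{sec:unbroken}: Unbroken Pairs.}
We compare the walk with a PM in which a Poisson number of pairs is frozen and the rest is uniform. This comparison measure, and the use of inclusion--exclusion to condition on the unbroken set, are adapted from \cite{JS}.

\paragraph{\S\ref{sec:profile}--\S\ref{sec:hit}: Conclusions.}
The profile is read off from the comparison measure. The hitting-time theorem follows by a symmetry argument, which replaces the marking schemes of \cite{JS,SSZZ}.

\paragraph{Comparison with \cite{OT}.}
The upper bound in \cite{OT} comes from path coupling over blocks of order $n/k$ steps. Ours is spectral and uses none of that argument. We share with \cite{OT} the parameter $\kappa$ and the use of unbroken pairs for the lower bound. Beyond textbook material, Theorems~\ref{thm:main}--\ref{thm:hit} rely on one external result, namely \eqref{eq:LS}. Theorem~\ref{thm:char} uses two more, which are stated in \S\ref{sec:conj}.

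\section{Reduction to Eigenvalues}\label{sec:red}

\subsection{Spectral Decomposition}

The following facts can be found in \cite[\S VII.1--2]{Mac}. As a representation of $\Sym_{2n}$,
\[
L^2(\pi)=\bigoplus_{\lambda\vdash n}S^{2\lambda},
\]
where $S^{2\lambda}$ is the irreducible module of shape $(2\lambda_1,2\lambda_2,\dots)$. Write $D_\lambda:=d_{2\lambda}$. A kernel $K$ which commutes with $\Sym_{2n}$ acts on $S^{2\lambda}$ as a real scalar $\beta_\lambda$. If $K'$ is another such kernel, then Cauchy--Schwarz and transitivity give
\begin{equation}\label{eq:L2}
4\tv{K(\id,\cdot)-K'(\id,\cdot)}^2\le\sum_{\lambda\vdash n}D_\lambda(\beta_\lambda-\beta'_\lambda)^2 .
\end{equation}
Let $K_\rho$ be the kernel of a step with CS $\rho$. Its eigenvalues are the \emph{zonal spherical functions} $\omega^\lambda(\rho)$, and $|\omega^\lambda(\rho)|\le1$. Let $\ell(\rho)$ be the number of parts of $\rho$, let $1/z_\rho$ be the proportion of $\Sym_n$ with cycle type $\rho$, and let $\pi(\rho)$ be the proportion of $\MM_n$ with CS $\rho$ relative to $\id$. Then
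\begin{equation}\label{eq:orth}
\sum_\rho\pi(\rho)\,\omega^\lambda(\rho)^2=\frac1{D_\lambda}
\qquad\text{and}\qquad
\pi(\rho)=\frac{(2n)!!}{(2n-1)!!}\,\frac{2^{-\ell(\rho)}}{z_\rho}\ge\frac{2^{-\ell(\rho)}}{z_\rho}.
\end{equation}

\subsection{Levels and Dimensions}

The \emph{level} of $\lambda$ is $r(\lambda):=n-\lambda_1$. For a set $E$ of disjoint pairs, let $\one_E(\eta):=\one\{E\subseteq\eta\}$. Let $V_r$ be the span of the $\one_E$ with $|E|\le r$. For $W\subseteq[2n]$, two PMs lie in the same orbit of the pointwise stabiliser of $W$ exactly when they have the same pairs inside $W$.

\begin{lem}[Level is Degree]\label{lem:level}
We have $V_r=\bigoplus_{r(\lambda)\le r}S^{2\lambda}$ and $\sum_{r(\lambda)=r}D_\lambda\le(2n^2)^r/r!$.
\end{lem}

\begin{proof}
Let $|W|=2r$. By the branching rule, $S^{2\lambda}$ has a non-zero vector fixed by the pointwise stabiliser of $W$ if and only if $r(\lambda)\le r$. Each $\one_E$ with $|E|\le r$ is fixed by such a stabiliser, which gives one inclusion. Conversely, a fixed vector depends only on the pairs inside $W$, so it lies in $V_r$; irreducibility gives the other inclusion. Finally, $\dim(V_r/V_{r-1})$ is at most the number $\ff{(2n)}{2r}/(2^rr!)$ of sets of $r$ disjoint pairs.
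\end{proof}

\begin{lem}[Locating the Eigenvalues]\label{lem:gersh}
Let $K$ commute with $\Sym_{2n}$ and let $r\ge1$. Suppose that, whenever $|E|=r$, the function $K\one_E-a\one_E$ is equal modulo $V_{r-1}$ to a combination of the $\one_{E'}$ with $|E'|=r$, with coefficients of absolute sum at most $R$. Then $|\beta_\lambda-a|\le R$ for all $\lambda$ of level $r$.
\end{lem}

\begin{proof}
The coefficients define an operator of $\ell^1$-norm at most $R$ on the free vector space over $\{E:|E|=r\}$. The surjection $E\mapsto\one_E$ onto $V_r/V_{r-1}$ intertwines it with $K-a$. Hence $\beta_\lambda-a$ is one of its eigenvalues.
\end{proof}

For $\mu\vdash n$, let $s(\mu):=n-\max(\mu_1,\mu_1')$, where $\mu'$ is the conjugate partition. We use freely that an integer $s$ has at most $e^{3\sqrt s}$ partitions.

\begin{lem}[Dimension Bounds]\label{lem:dim}
If $s=s(\mu)$, then $2^{s/2}\le d_\mu\le n^s/\sqrt{s!}$. Also $D_\lambda\ge2^{r(\lambda)/2}$.
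\end{lem}

\begin{proof}
Conjugation preserves $d_\mu$. If $\mu_1=n-s$, then choosing the entries below the first row gives $d_\mu\le\binom ns\sqrt{s!}$.

For the lower bound, let the box $(i,j)$ maximise $N:=i+j-1$, with $i\le j$ after conjugating if necessary. The diagram has $N$ antidiagonals. Filling them in turn, each in any order, produces standard tableaux, so $d_\mu\ge2^{n-N}$. Since $n\ge ij$, we have $n-j\ge2(i-1)$. Thus $n-N=n-j-(i-1)\ge(n-j)/2\ge s/2$. The last claim holds since $s(2\lambda)\ge\min(2r(\lambda),n)\ge r(\lambda)$.
\end{proof}

In particular, for all fixed $c,\delta>0$,
\begin{equation}\label{eq:zeta}
\sum_{r(\lambda)>n^c}D_\lambda^{-\delta}\le\sum_{r>n^c}e^{3\sqrt r}\,2^{-\delta r/2}\to0 .
\end{equation}

\section{Eigenvalues of Low Level}\label{sec:low}

\subsection{A Step with Prescribed Cycle Structure}

\begin{prop}[Low-Level Spherical Functions]\label{prop:low}
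Let $n\ge16$, let $\rho\vdash n$ and put $x:=f(\rho)/n$. If $\lambda$ has level $r\in[1,\sqrt n]$, then
\[
|\omega^\lambda(\rho)-x^r|\le(1-x)\sum_{l=1}^rx^{r-l}\Bigl(\frac{7r}{\sqrt n}\Bigr)^l .
\]
\end{prop}

\begin{proof}
Write $f=f(\rho)$. Let $E$ consist of $r$ disjoint pairs, covering the set $W$. By symmetry, $K_\rho\one_E(\eta)=\psi(G)$ depends only on the set $G$ of pairs of $\eta$ inside $W$. Every partial matching $G$ of $W$ occurs, because $4r\le n$. M\"obius inversion gives
\begin{equation}\label{eq:mob}
K_\rho\one_E\equiv\sum_{E'}\ \sum_{G\subseteq E'}(-1)^{r-|G|}\psi(G)\,\one_{E'}\pmod{V_{r-1}},
\end{equation}
where $E'$ ranges over the PMs of $W$.

The term $G=E'=E$ has $\psi(E)=\ff fr/\ff nr$. Since $x-\frac{f-i}{n-i}=\frac{i(1-x)}{n-i}$, we have
\begin{equation}\label{eq:diag}
0\le x^r-\psi(E)\le(1-x)x^{r-1}r^2/n\le(1-x)x^{r-1}r/\sqrt n .
\end{equation}

Now suppose that $l:=|E\setminus G|\ge1$, and put $j:=r-l$. The $l$ pairs of $E\setminus G$ link $v$ pairs of $\eta$ into $c\ge1$ paths and cycles, each containing at least two pairs of $\eta$. Thus $l\le v\le2l$ and $c\le v/2$.

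Fix $\eta_0$ with CS $\rho$ relative to $\eta$. Then $\psi(G)=\PP(\tau E\subseteq\eta_0)$, where $\tau$ is uniform in the stabiliser of $\eta$. The restriction of $\tau$ to the $j+v$ relevant pairs of $\eta$ is uniform over $2^{j+v}\ff n{(j+v)}$ possibilities. On the event $\tau E\subseteq\eta_0$, the $j$ pairs of $E\cap G$ have at most $2^j\ff fj$ images. The image of each path or cycle is determined by that of one object, for which there are at most $2(n-f)$ choices. As $j+v\le n/2$,
\[
\psi(G)\le\frac{\ff fj\,(2(n-f))^c}{2^v\,\ff n{(j+v)}}
\le x^j(1-x)\frac{(2n)^c}{n^v}
\le(1-x)\,x^{r-l}\Bigl(\frac2n\Bigr)^{l/2}.
\]
At most $\binom rl(2l-1)!!\,2^l\le(4r)^l$ terms $(G,E')$ of \eqref{eq:mob} have a given value of $l$. Combine this with \eqref{eq:diag} and apply Lemma~\ref{lem:gersh}, noting that $4\sqrt2+1\le7$.
\end{proof}

\subsection{A Step Which Freezes Few Pairs}

Let $P_m$ be the kernel which keeps $m$ uniformly chosen pairs and rematches the other objects uniformly. The $k$-PM RW has kernel $P_{n-k}$.

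\begin{prop}[Spectrum of $P_m$]\label{prop:freeze}
Let $m\le n/4$ and let $\lambda$ have level $r\ge1$. The eigenvalue $\beta_\lambda$ of $P_m$ vanishes if $r>m$. Otherwise,
\[
\Bigl|\beta_\lambda-\frac{\ff mr}{\ff nr}\Bigr|\le\frac{4r}n\cdot\frac{\ff mr}{\ff nr}.
\]
\end{prop}

\begin{proof}
The range of $P_m$ lies in $V_m$, which proves the first claim. Let $r\le m$, and take $E$, $W$ and $G$ as in the previous proof. For $E$ to be present after the step, the frozen pairs must consist of some $I\subseteq E$ together with $m-|I|$ of the $n-2r+|G|$ pairs of $\eta$ which avoid $W$. Therefore
\[
P_m\one_E(\eta)=\binom nm^{-1}\sum_{I\subseteq E}c_{r-|I|}\,\one_I(\eta)\binom{n-2r+|G|}{m-|I|},
\qquad c_l:=\prod_{i<l}\frac1{2n-2m-2i-1}\le n^{-l}.
\]
When $I\subseteq G$, Vandermonde's identity gives
\[
\binom{n-2r+|G|}{m-|I|}=\sum_{H\subseteq G\setminus I}\binom{n-2r+|I|}{m-|I|-|H|}.
\]
Modulo $V_{r-1}$, we keep only the terms $\one_{I\cup H}$ with $|H|=r-|I|=:l$. There are $\binom rl(2l-1)!!\le(2r)^l$ of these for each $l$, and each has coefficient
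\[
c_l\binom{n-r-l}{m-r}\Big/\binom nm\le n^{-l}\,\frac{\ff mr}{\ff nr}.
\]
The term with $l=0$ is $\one_E$, and equality holds for it. Since $\sum_{l\ge1}(2r/n)^l\le4r/n$, Lemma~\ref{lem:gersh} completes the proof.
\end{proof}

\section{Character Bounds for the Symmetric Group}\label{sec:char}

For $b\in(0,\frac12]$ and $N\ge2$, let
\[
B(b,N):=\max\bigl\{|\hat\chi^\xi(\tau)|\,d_\xi^{\,b}:\xi\vdash N,\ \tau\in\Sym_N\text{ has no fixed point}\bigr\}.
\]
Set $B(b,0):=1$ and $B(b):=\sup_NB(b,N)$. Larsen and Shalev \cite[Theorems 1.1 and 1.3]{LS} proved that $|\chi^\xi(\tau)|\le d_\xi^{1/2+o(1)}$ as $N\to\infty$, uniformly over $\xi\vdash N$ and over $\tau$ without fixed points. Consequently,
\begin{equation}\label{eq:LS}
B(b)<\infty\quad\text{for every }b<\tfrac12 .
\end{equation}

\subsection{Removing Fixed Points}

\begin{lem}[Cost of a Fixed Point]\label{lem:remove}
Let $\mu\vdash n$, $s=s(\mu)$ and $b\in(0,\frac12]$. If $\tau\in\Sym_n$ has $F$ fixed points, then
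\[
|\hat\chi^\mu(\tau)|\le B(b,n-F)\,d_\mu^{-b}\,(1+\Delta)^F,
\qquad\text{where}\quad\Delta:=\tfrac2b\,s^{1-b/2}n^{b-1}.
\]
\end{lem}

\begin{proof}
Conjugating $\mu$ changes at most the sign of the character, so assume that $\mu_1=n-s$. Define a Markov chain $\xi_n=\mu,\xi_{n-1},\dots$ of diagrams, which moves from $\xi$ to a diagram $\xi^-$ with one box fewer with probability $d_{\xi^-}/d_\xi$. Let $\tau'$ be the restriction of $\tau$ to its support. By the branching rule,
\[
|\hat\chi^\mu(\tau)|=\bigl|\EE\,\hat\chi^{\xi_{n-F}}(\tau')\bigr|\le B(b,n-F)\,\EE\,d_{\xi_{n-F}}^{-b}.
\]

Fix $\xi\subseteq\mu$ of size $N$, with first two rows of lengths $a_1$ and $a_2$. Let $p_i$ be the probability of removing a box from row $i$. Given $\xi_N=\xi$, the expectation of $d_{\xi_{N-1}}^{-b}$ is $d_\xi^{-b}\sum_ip_i^{1-b}$. If $a_1>a_2$, then the hook length formula, with hook lengths $h_{1j}$ in the first row, gives
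\[
p_1=\frac1N\prod_{j<a_1}\frac{h_{1j}}{h_{1j}-1}\ge\frac1N\prod_{a_2<j<a_1}\frac{a_1-j+1}{a_1-j}=\frac{a_1-a_2}N .
\]
The resulting bound is trivial if $a_1=a_2$. At most $s$ boxes of $\xi$ lie below the first row. Hence $1-p_1\le2s/N$, and at most $\sqrt{2s}$ of the lower rows have a removable box. By H\"older's inequality,
\[
\sum_ip_i^{1-b}\le1+(2s/N)^{1-b}(2s)^{b/2}\le1+2s^{1-b/2}N^{b-1}.
\]
Multiply these bounds over $n-F<N\le n$. The average of $N^{b-1}$ over this range is at most its average over $1\le N\le n$, which is at most $n^{b-1}/b$. The AM--GM inequality now bounds the product by $(1+\Delta)^F$.
\end{proof}

\subsection{Fixed Points of a Product of Conjugates}

\begin{lem}[Exponential Moment]\label{lem:fix}
Let $\sigma\in\Sym_n$ have $f=xn$ fixed points, and let $\sigma_1,\dots,\sigma_h$ be independent uniform conjugates of $\sigma$. For $0\le y\le n/(2e^2)$,
\[
\EE(1+y)^{\Fix(\sigma_h\cdots\sigma_1)}\le\exp\bigl(nx^hy+2e^4h(1-x)(y+y^2)\bigr),
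\]
where $\Fix$ denotes the number of fixed points.
\end{lem}

\begin{proof}
It is enough to show that, for each fixed $\tau\in\Sym_n$,
\begin{equation}\label{eq:onestep}
\EE(1+y)^{\Fix(\sigma_1\tau)}\le(1+xy)^{\Fix(\tau)}\exp\bigl(2e^4(1-x)(y+y^2)\bigr),
\end{equation}
since we can then iterate with $y,xy,x^2y,\dots$ and finish at the identity.

The left-hand side is $\sum_{A\subseteq[n]}y^{|A|}\,\PP(\sigma_1\tau\text{ fixes }A\text{ pointwise})$. Suppose that $A$ contains $j$ fixed points of $\tau$. The event requires $\sigma_1$ to fix these, and to contain the arrow $\tau(a)\to a$ for every other $a\in A$. These arrows form $c$ directed paths and cycles, each with at least two vertices, on $v$ vertices in total.

Write $\sigma_1=\theta^{-1}\sigma\theta$ with $\theta$ uniform. On the event, the image of each path or cycle under $\theta$ is determined by that of one vertex, which must lie in the support of $\sigma$. The probability vanishes unless $j\le f\le n-v$. In that case it is at most
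\[
\frac{\ff fj\,(n-f)^c}{\ff nv\,\ff{(n-v)}j}\le x^j(n-f)^c\Bigl(\frac{e^2}n\Bigr)^v .
\]
Here we used $\ff nv\ge(n/e)^v$ and $\ff fj/\ff{(n-v)}j\le x^j(1+\frac v{n-v})^j\le x^je^v$.

Summing over the fixed points of $\tau$ in $A$ gives the factor $(1+xy)^{\Fix(\tau)}$. The remaining sum factorises over components, so it is at most the exponential of the total weight of all connected sets of arrows. There are at most $n$ connected sets with $l$ arrows, and each has at least $\max(l,2)$ vertices. The total weight is therefore at most
\[
n(n-f)\Bigl(\frac{e^4y}{n^2}+\sum_{l\ge2}\Bigl(\frac{e^2y}n\Bigr)^l\Bigr)\le2e^4(1-x)(y+y^2).
\]
This proves \eqref{eq:onestep}.
\end{proof}

\subsection{A Bound for All Permutations}

\begin{prop}[General Character Estimate]\label{prop:master}
Let $n$ be large and let $\sigma\in\Sym_n$ have $f$ fixed points. Let $\gamma\in(0,\frac12]$ satisfy $f\le n^{1-\gamma}$, with equality if $\gamma<\frac15$. Put $h:=\lceil1/(5\gamma)\rceil$ and $g:=h\gamma$. Then, for all $b\in[\frac15,\frac12]$ and all $\mu\vdash n$, with $s=s(\mu)$,
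\[
|\hat\chi^\mu(\sigma)|^h\le B(b)\,d_\mu^{-b}\exp\bigl(20\,s^{1-b/2}n^{b-g}\bigr).
\]
If $h=1$, then $B(b)$ may be replaced by $B(b,n-f)$.
\end{prop}

Note that $g=\gamma$ if $\gamma\ge\frac15$, and that $\frac15\le g<\frac25$ otherwise.

\begin{proof}
The quantity $\Delta$ of Lemma~\ref{lem:remove} satisfies $\Delta\le10s^{1-b/2}n^{b-1}\le10n^{1/4}$. If $h=1$, then that lemma suffices, since $(1+\Delta)^f\le\exp(n^{1-g}\Delta)$.

Let $h\ge2$ and $x:=f/n$, so that $x^h=n^{-g}$ and $h(1-x)\le h\log(1/x)\le\log n$. Schur's lemma gives $\hat\chi^\mu(\sigma)^h=\EE\hat\chi^\mu(\sigma_h\cdots\sigma_1)$. By Lemmas~\ref{lem:remove} and~\ref{lem:fix},
\[
|\hat\chi^\mu(\sigma)|^h\le B(b)\,d_\mu^{-b}\exp\bigl(n^{1-g}\Delta+2e^4\Delta(1+\Delta)\log n\bigr).
\]
For large $n$, we have $2e^4(1+\Delta)\log n\le n^{3/5}\le n^{1-g}$. The exponent is then at most $2n^{1-g}\Delta$.
\end{proof}

From now on, $\eps\in(0,\frac1{10}]$ is fixed; decreasing $\eps$ only strengthens Theorem~\ref{thm:quenched}(a). For a permutation or a CS with $f$ fixed points, put
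\[
\gamma_\eps:=\min\Bigl\{\frac12-\eps,\ \frac{\log(n/f)}{\log n}\Bigr\},
\]
where the second entry is infinite if $f=0$.

\begin{cor}[Improved Exponent at High Levels]\label{cor:gain}
For large $n$, all $\sigma\in\Sym_n$ and all $\mu$ with $s(\mu)\ge n^{\eps/4}$, we have $|\hat\chi^\mu(\sigma)|\le d_\mu^{-(1+\eps/32)\gamma_\eps}$.
\end{cor}

\begin{proof}
The identity permutation is trivial. Otherwise, apply Proposition~\ref{prop:master} with $\gamma=\gamma_\eps$ and $b=(1+\eps/16)g$. As $g\le\frac12-\eps$, we have $b\le(1-\eps)/2$, so $B(b)=O(1)$ by \eqref{eq:LS}. Also,
\[
s^{-b/2}n^{b-g}\le n^{b(1-\eps/8)-g}\le n^{-\eps g/16}\le n^{-\eps/80}.
\]
Thus $|\hat\chi^\mu(\sigma)|^h\le d_\mu^{-(1+\eps/16)g}e^{o(s)}$. Since $d_\mu\ge2^{s/2}$ and $g\ge\frac15$, this is at most $d_\mu^{-(1+\eps/32)g}$ for large $n$. Take $h$-th roots.
\end{proof}

\subsection{The Conjecture of \cite{OTT}}\label{sec:conj}

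This subsection is not needed for the results on PMs. It uses the following two results.
\begin{itemize}
\item Teyssier and Th\'evenin \cite{TT} sharpened the Larsen--Shalev bound. In particular, there is a constant $C_1$ such that $|\chi^\xi(\tau)|\le d_\xi^{1/2+C_1/\log N}$ for all $N\ge2$, all $\xi\vdash N$ and all $\tau\in\Sym_N$ without fixed points.
\item Teyssier \cite[Theorem 2.2]{Tey26} proved that, for fixed $s\ge1$, uniformly over $\mu_1=n-s$ and over $\sigma$ with $f\ge\sqrt n$ fixed points,
\begin{equation}\label{eq:Tey}
\hat\chi^\mu(\sigma)=(f/n)^s\bigl(1+O_s((n-f)/f^2)\bigr).
\end{equation}
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Assume that $f<n$ and that $\mu_1=n-s$, where $s=s(\mu)$. Apply Proposition~\ref{prop:master} with $\gamma=\log(n/f)/\log n$ and $b=g+1/\log n$. If $h\ge2$, then $B(b)\le B(0.45)$. If $h=1$, then $n-f\ge\sqrt n$, so $B(b,n-f)\le1$ by \cite{TT} provided that $\log C_0\ge2C_1+1$. In both cases,
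\[
|\hat\chi^\mu(\sigma)|^h\le d_\mu^{-g}\,B(0.45)\exp\Bigl(20e\,s^{9/10}-\frac{\log d_\mu}{\log n}\Bigr).
\]
If $s\le\sqrt n$, then counting tableaux with $1,\dots,s$ in the first row gives $d_\mu\ge\binom{n-s}s\ge n^{s/3}$. If $s>\sqrt n$, then we use $d_\mu\ge2^{s/2}$. Either way, $\log d_\mu/\log n\ge s/(6\log s)$ for $s\ge2$. This proves the theorem for $s\ge s_0$, where $s_0$ is an absolute constant.

The case $s=0$ is trivial. For $s=1$, we have $\hat\chi^\mu(\sigma)=\frac{f-1}{n-1}\le n^{-\gamma}\le d_\mu^{-\gamma}$. For $2\le s<s_0$, Lemma~\ref{lem:dim} gives $d_\mu^{-\gamma}\ge(f/n)^s\,2^{\gamma/2}$. By \eqref{eq:Tey}, it suffices that $(n-f)/f^2$ be at most a small constant times $\gamma$. If $f\ge n^{4/5}$, then it is at most $\gamma n(\log n)/f^2=o(\gamma)$. Otherwise $\gamma\ge\frac15$ and it is at most $C_0^{-2}$, so we enlarge $C_0$.
\end{proof}

\section{Eigenvalues of High Level}\label{sec:high}

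\begin{lem}[Spherical Functions as Averages of Characters]\label{lem:transfer}
For each $\lambda\vdash n$, there is a probability measure $w_\lambda$ on the partitions of $n$ such that
\[
\omega^\lambda(\rho)=\sum_{\mu\vdash n}w_\lambda(\mu)\,\hat\chi^\mu(\rho)\quad\text{for all }\rho\vdash n .
\]
\end{lem}

\begin{proof}
Draw $\eta\sim\pi$, and form $L$ by choosing one object from each pair of $\eta$ uniformly. Given $L$, the PM $\eta$ is uniform over the bijections between $L$ and its complement. The group of permutations of $L$ acts simply transitively on these.

Let $\sigma$ be a uniform permutation of $L$ with cycle type $\rho$. Then $\sigma\eta$ has CS $\rho$ relative to $\eta$. Given $\eta$, its law is invariant under the stabiliser of $\eta$, so it equals $K_\rho(\eta,\cdot)$.

Take $\varphi\in S^{2\lambda}$ of norm $1$. Its restriction to the bijections between $L$ and its complement lies in a copy of the regular representation of $\Sym_n$. Let $\varphi_L^\mu$ be its $\mu$-isotypic component. Averaging over $\sigma$ multiplies this component by $\hat\chi^\mu(\rho)$. Hence
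\[
\omega^\lambda(\rho)=\EE\bigl(\varphi(\eta)\varphi(\sigma\eta)\bigr)=\sum_\mu\EE\|\varphi_L^\mu\|^2\,\hat\chi^\mu(\rho),
\]
with norms taken under the conditional law of $\eta$. The weights $w_\lambda(\mu):=\EE\|\varphi_L^\mu\|^2$ sum to $1$.
\end{proof}

\begin{prop}[High-Level Spherical Functions]\label{prop:high}
For large $n$, all $\rho\vdash n$ and all $\lambda$ with $r(\lambda)>n^{\eps/2}$,
\[
\omega^\lambda(\rho)^2\le D_\lambda^{-(1+\eps/40)\gamma_\eps(\rho)}.
\]
\end{prop}

\begin{proof}
Write $D=D_\lambda$ and $w=w_\lambda$. Lemma~\ref{lem:dim} gives $\log D\ge n^{\eps/2}/3$. All $o(1)$ terms below are uniform in $\lambda$ and $\rho$.

By Lemma~\ref{lem:transfer} and the orthonormality of characters,
\[
\sum_\mu\frac{w(\mu)^2}{d_\mu^2}=\sum_{\rho'}\frac{\omega^\lambda(\rho')^2}{z_{\rho'}} .
\]
Fix an integer $a\ge2$ and put $J:=\log D/\log a$. By \eqref{eq:orth}, the terms with $\ell(\rho')\le J$ contribute at most $2^J/D$. Since $\sum_{\rho'}a^{\ell(\rho')}/z_{\rho'}=\binom{n+a-1}n\le(n+1)^a$, the other terms contribute at most $(n+1)^a/D$. As $a$ is arbitrary, the sum is at most $D^{-1+o(1)}$.

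If $d_\mu\le\sqrt D$, then $s(\mu)\le\log_2D$. There are only $\exp(O(\sqrt{\log D}))=D^{o(1)}$ such $\mu$. Applying Cauchy--Schwarz to these terms, and bounding the others trivially, gives
\begin{equation}\label{eq:negmoment}
\sum_\mu\frac{w(\mu)}{d_\mu}\le D^{-1/2+o(1)}.
\end{equation}

Put $b:=(1+\eps/32)\gamma_\eps(\rho)\in[0,1]$ and $\Lambda:=n^{n^{\eps/4}}=D^{o(1)}$. Then $|\hat\chi^\mu(\rho)|\le(\Lambda/d_\mu)^b$ for every $\mu$. Indeed, this follows from Corollary~\ref{cor:gain} if $s(\mu)\ge n^{\eps/4}$, and from $d_\mu\le\Lambda$ otherwise. By Jensen's inequality and \eqref{eq:negmoment},
\[
|\omega^\lambda(\rho)|\le\Bigl(\Lambda\sum_\mu\frac{w(\mu)}{d_\mu}\Bigr)^b\le D^{-(1/2-o(1))b}.\qedhere
\]
\end{proof}

\section{The Walk Given its Unbroken Pairs}\label{sec:unbroken}

\begin{defn}[Poisson Model]
Let $N:=\min(N',\lfloor n/4\rfloor)$, where $N'\sim\Poi(u)$. Let $U$ be a uniform $N$-subset of $\id$, and let $M$ be uniform among the PMs containing $U$. Write $Q_{n,u}$ for the law of $(U,M)$ and $\nu_{n,u}$ for the law of $M$.
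\end{defn}

Coupling the Poisson variables shows that $\tv{Q_{n,u}-Q_{n,u'}}\le|u-u'|$. We may therefore prove statements which are uniform over bounded $u$ by passing to subsequences along which $u$ converges.

\subsection{Two Basic Families}

We first treat two families of \emph{basic walks}, each run for $t$ steps.
\begin{enumerate}
\item[(I)] Quenched RWs with $f_i\ge n^{1/2+\eps}$ for all $i$. Here we set $\hat U:=U_t$.
\item[(II)] $k$-PM RWs with $m:=n-k\le n/4$ and $t\ge2$. Here $\hat U\subseteq U_t$ is the set of initial pairs which are never selected, and we set $f_i:=m$.
\end{enumerate}
In both cases, let $\hat u:=\EE|\hat U|=n\prod_i(f_i/n)$. For $A\subseteq\id$ with $|A|=j$,
\begin{equation}\label{eq:qj}
q_j:=\PP(A\subseteq\hat U)=\prod_{i=1}^t\frac{\ff{f_i}j}{\ff nj}\le\Bigl(\frac{\hat u}n\Bigr)^j .
\end{equation}
Conditionally on $A\subseteq\hat U$, the process obtained by deleting $A$ is a walk of the same kind on $n-j$ pairs, with each $f_i$ replaced by $f_i-j$. For fixed $j$ and large $n$, it is again basic, with $\eps/2$ in place of $\eps$.

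\begin{lem}[Approximating the Marginal]\label{lem:marg}
Along any sequence of basic walks with $\hat u\to u<\infty$, we have $\tv{\law(M_t)-\nu_{n,u}}\to0$.
\end{lem}

\begin{proof}
Let $\beta_\lambda$ be the eigenvalues of the $t$-step kernel. Let $\beta'_\lambda$ be those of the kernel $\EE P_N$, whose row at $\id$ is $\nu_{n,u}$. Both equal $1$ at level $0$. Write $r=r(\lambda)\ge1$. By Proposition~\ref{prop:freeze} and $\EE\ff Nr\le u^r$,
\[
|\beta'_\lambda|\le(3u/n)^r,\qquad\text{and}\qquad n^r\beta'_\lambda\to u^r\text{ for fixed }r .
\]
We claim that, for $r\le n^{\eps/2}$ in family (I) and for all $r$ in family (II),
\begin{equation}\label{eq:claim}
|\beta_\lambda|\le(\hat u/n)^{r(1-\delta)},\qquad\text{and}\qquad n^r\beta_\lambda\to u^r\text{ for fixed }r,
\end{equation}
where $\delta:=14n^{-\eps}$ and $\delta:=4/n$, respectively. If $u=0$, then the second assertion follows from the first, because $n^\delta\to1$.

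In family (I), put $x_i:=f_i/n$. As $7r/(x_i\sqrt n)\le7rn^{-\eps}\le\frac12$, Proposition~\ref{prop:low} gives
\[
\bigl|\omega^\lambda(\rho_i)/x_i^r-1\bigr|\le r\delta(1-x_i)\le r\delta\log(1/x_i).
\]
These errors sum to at most $r\delta\log(n/\hat u)$, which proves the first assertion. The sum vanishes in the limit if $u>0$ and $r$ is fixed, which proves the second.

In family (II), $\log(n/m)\ge1$. By Proposition~\ref{prop:freeze}, the one-step eigenvalue has modulus at most $(m/n)^r(1+4r/n)\le(m/n)^{r(1-\delta)}$. If $u>0$, then $t=O(\log n)$, and $m\ge\sqrt{\hat un}$ since $t\ge2$. Hence $\beta_\lambda=(m/n)^{rt}(1+O_r(1/m))^t\sim(u/n)^r$. This proves \eqref{eq:claim}.

In particular, $|\beta_\lambda|\le((u+1)/n)^r$ on these levels for large $n$. By Lemma~\ref{lem:level} and dominated convergence in $r$, their contribution to $\sum_\lambda D_\lambda(\beta_\lambda-\beta'_\lambda)^2$ tends to $0$. So does $\sum_{r(\lambda)>n^{\eps/2}}D_\lambda(\beta'_\lambda)^2$.

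It remains to bound $\beta_\lambda$ for $r>n^{\eps/2}$ in family (I). Here $\sum_i\gamma_\eps(\rho_i)=\log(n/\hat u)/\log n\ge1-o(1)$. Proposition~\ref{prop:high} then gives $D_\lambda\beta_\lambda^2\le D_\lambda^{-\eps/80}$ for large $n$. We conclude using \eqref{eq:zeta} and \eqref{eq:L2}.
\end{proof}

\begin{lem}[Approximating the Joint Law]\label{lem:joint}
Along any sequence of basic walks with $\hat u\to u<\infty$, we have $\|\law(\hat U,M_t)-Q_{n,u}\|_{\mathsf{TV}}\to0$.
\end{lem}

\begin{proof}
For $A\subseteq\id$, let $\zeta_A:=\PP(A\subseteq\hat U,\,M_t\in\cdot)$, and let $\zeta'_A$ be the corresponding measure under $Q_{n,u}$. Inclusion--exclusion gives
\[
\PP(\hat U=A_0,\,M_t\in\cdot)=\sum_{A\supseteq A_0}(-1)^{|A\setminus A_0|}\zeta_A ,
\]
and similarly under $Q_{n,u}$. The $\ell^1$ distance between the two joint laws is thus at most
\[
\sum_{j\ge0}2^je_j,\qquad\text{where}\quad e_j:=\sum_{|A|=j}\|\zeta_A-\zeta'_A\|_1\le\frac{\hat u^j+u^j}{j!}.
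\]
By dominated convergence, it suffices to show that $e_j\to0$ for each $j$. The case $j=0$ is Lemma~\ref{lem:marg}, so we may assume that $u>0$.

Then $\min_if_i$ is at least of order $\sqrt n$, and
\[
\sum_i\frac{n-f_i}{nf_i}\le\frac{\log(n/\hat u)}{\min_if_i}\to0 .
\]
Since $\frac{f-a}{n-a}=\frac fn\bigl(1-\frac{a(n-f)}{f(n-a)}\bigr)$, it follows that $q_j\sim(u/n)^j$ for every fixed $j$. The total masses of $\sum_{|A|=j}\zeta_A$ and $\sum_{|A|=j}\zeta'_A$ therefore both tend to $u^j/j!$.

Given $A\subseteq\hat U$, the walk on the other $n-j$ pairs has parameter $(n-j)q_{j+1}/q_j\to u$. By Lemma~\ref{lem:marg}, the conditional law of $M_t\setminus A$ is within $o(1)$ of $\nu_{n-j,u}$. The same holds under $Q_{n,u}$, because the conditional law of $|U\setminus A|$ given $A\subseteq U$ converges to $\Poi(u)$. By symmetry, these errors depend on $A$ only through $j$. Hence $e_j\to0$.
\end{proof}

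\subsection{All Values of $k$}

\begin{prop}[Structure of the Walk]\label{prop:structure}
The following hold uniformly over the $k$-PM RWs with $2\le k\le n$ and $t\ge2$, and over the quenched RWs of family (I).
\begin{enumerate}
\item[(i)] For each fixed $K$, if $u_t\le K$, then $\tv{\law(U_t,M_t)-Q_{n,u_t}}=o(1)$.
\item[(ii)] If $u_t\ge1$, then $\PP(|U_t|\le u_t/4)\le8/u_t+o(1)$.
\end{enumerate}
\end{prop}

\begin{proof}
For a basic walk, \eqref{eq:qj} gives $\operatorname{Var}|\hat U|\le\hat u$. Hence
\begin{equation}\label{eq:cheb}
\PP(|\hat U|\le\hat u/2)\le4/\hat u .
\end{equation}
Together with Lemma~\ref{lem:joint}, this settles family (I). For the $k$-PM RW, put $m:=n-k$. We may assume that either $u_t\to0$ or $u_t$ is bounded away from $0$.

Suppose first that $m\le n/4$. As $m\le n-\kappa\le m+1$, we have $\hat u\le u_t\le n((m+1)/n)^t$. If $u_t$ is bounded away from $0$, then $m$ is at least of order $\sqrt n$ and $t=O(\log n)$, so $\hat u/u_t\to1$. Thus (ii) follows from \eqref{eq:cheb}. If $u_t\le K$, then $\PP(\hat U\ne U_t)\le u_t-\hat u\to0$ in either case, and (i) follows from Lemma~\ref{lem:joint}.

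Suppose now that $m>n/4$. Conditionally on its CSs, the walk belongs to family (I), with a random parameter $\hat u=n\prod_i(f_i/n)$ of mean $u_t$. The $f_i-m$ are independent copies of the number of pairs shared by a fixed and a uniform $k$-PM. This number has second moment
\[
\frac k{2k-1}+\frac{k(k-1)}{(2k-1)(2k-3)}\le2 .
\]
If $u_t$ is bounded away from $0$, then $t=O(n\log n)$, and
\[
\operatorname{Var}(\hat u/u_t)\le(1+32/n^2)^t-1\to0 .
\]
If $u_t\to0$, then $\hat u\to0$ in probability. Both claims now follow by averaging Lemma~\ref{lem:joint} and \eqref{eq:cheb} over the CSs.
\end{proof}

\section{Limit Profile}\label{sec:profile}

Let $F(\eta):=|\eta\cap\id|$. Under $\pi$, its $j$-th factorial moment is $\ff nj/\prod_{a<j}(2n-2a-1)$, which tends to $2^{-j}$. Hence its law converges to $\Poi(\frac12)$, in distribution and so also in TV.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:quenched}(a)]
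Consider a walk as in Proposition~\ref{prop:structure}. Passing to a subsequence, assume that $u_t\to u\in[0,\infty]$.

If $u=\infty$, then $F(M_t)\ge|U_t|\to\infty$ in probability, by part (ii) of that proposition. As $F$ is tight under $\pi$, we obtain $d(t)\to1$, as required.

If $u<\infty$, then $d(t)=\tv{\nu_{n,u}-\pi}+o(1)$ by part (i). The probability $P_j(\id,\eta)$ is proportional to $\binom{F(\eta)}j$, so the density of $\nu_{n,u}$ is a function of $F$. Therefore $\tv{\nu_{n,u}-\pi}$ is the TV distance between the two laws of $F$. Under $\nu_{n,u}$, the variable $F$ is $N$ plus the corresponding count for a uniform PM with $n-N$ pairs. Its law thus converges to $\Poi(u+\frac12)$, and $d(t)\to\Phi(u)$.

Finally, consider one step of the $k$-PM RW, and put $m:=n-k$. For the same reason, $d(1)$ is the TV distance between the laws of $F$ under $P_m(\id,\cdot)$ and $\pi$. If $m$ is constant, then these laws converge to those of $m+Z$ and $Z$. If $m\to\infty$, then both $d(1)$ and $\tv{\law(m+Z)-\law(Z)}$ tend to $1$.
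\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quenched}(b)]
Take $\eps=\frac1{10}$. If $f(\rho)\ge n^{3/5}$, then part (a) applies. Otherwise $u_t\le n^{-1/5}$ for $t\ge3$. Since $d$ is non-increasing, it suffices to show that $d(3)\to0$.

Proposition~\ref{prop:low} gives $|\omega^\lambda(\rho)|\le2n^{-2r/5}$ at levels $1\le r\le n^{1/20}$. At higher levels, Proposition~\ref{prop:high} with $\gamma_\eps=\frac25$ gives $\omega^\lambda(\rho)^6\le D_\lambda^{-6/5}$. By \eqref{eq:L2}, Lemma~\ref{lem:level} and \eqref{eq:zeta},
\[
4d(3)^2\le64\sum_{r\ge1}\frac{(2n^{-2/5})^r}{r!}+\sum_{r(\lambda)>n^{1/20}}D_\lambda^{-1/5}\to0 .\qedhere
\]
\end{proof}

\begin{rmk}[Sharpness of the Hypotheses]\label{rmk:sharp}
Let $\rho$ have $f=o(\sqrt n)$ fixed points, with all other parts equal to $2$, and take two steps. Then $u_2=f^2/n\to0$, so with high probability no pair belongs to all of $M_0$, $M_1$ and $M_2$. A pair of $M_0\cap M_2$ which is not in $M_1$ links two pairs of $M_1$. These two pairs are then rematched together, and in the same way, in both $M_0$ and $M_2$. So such common pairs come in twos, and $F(M_2)$ is even with high probability. Under $\pi$, the probability that $F$ is odd tends to $(1-e^{-1})/2$. Hence $d(2)$ stays bounded away from $0$, although $\Phi(u_2)\to0$.
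\end{rmk}

\section{Mixing at the Hitting Time}\label{sec:hit}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
Fix $K\ge1$. Let $t_0$ be the least $t\ge2$ with $u_t\le K$, and put $T':=\max(T,t_0)$. We first check that
\begin{equation}\label{eq:early}
\PP(T\ne T')=\PP(U_{t_0-1}=\emptyset)\le8/K+o(1).
\end{equation}
If $t_0=2$, then the probability is zero, since the first step keeps at least one pair. If $t_0\ge3$, then $u_{t_0-1}>K$ and Proposition~\ref{prop:structure}(ii) applies.

The process $(U_t,M_t)$ is Markov. By Proposition~\ref{prop:structure}(i), we may assume that $(U_{t_0},M_{t_0})$ has law $Q_{n,u_{t_0}}$, at a cost of $o(1)$ in TV. Condition on $U_{t_0}=A$, where $|A|=j$, and let $W$ be the set of $2j$ objects covered by $A$. The pointwise stabiliser of $W$ preserves the law of $M_{t_0}$, the dynamics and the time $T'$. It therefore preserves the law of $M_{T'}$. It is transitive on the set $\mathcal G$ of PMs with no pair inside $W$. Hence
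\begin{equation}\label{eq:orbit}
\tv{\law(M_{T'}\mid U_{t_0}=A)-\pi}\le\PP(M_{T'}\notin\mathcal G\mid U_{t_0}=A)+\pi(\mathcal G^c).
\end{equation}
A union bound gives $\pi(\mathcal G^c)\le\binom{2j}2/(2n-1)\le j^3/(n-1)$.

A pair inside $W$ which belongs to $M_{T'}$ must have been created at some step $i\in(t_0,T']$. Indeed, a pair outside $A$ was absent at time $t_0$, and every pair of $A$ has been broken by time $T'$. Let $y_i$ be the probability that step $i$ breaks a given present pair, namely $\kappa/n$ or $1-f_i/n$. There are $2n(n-1)$ absent pairs. By symmetry, step $i$ creates any given one of them with probability $y_i/(2n-2)$, whatever the past.

For $i>t_0$, the event $\{i\le T'\}$ is determined before step $i$, and it requires some pair of $A$ to be unbroken. Still conditioning on $U_{t_0}=A$,
\[
\sum_{i>t_0}y_i\,\PP(i\le T')\le\sum_{e\in A}\sum_{i>t_0}\PP(e\text{ is first broken at step }i)\le j .
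\]
The first term on the right of \eqref{eq:orbit} is thus at most $\binom{2j}2j/(2n-2)\le j^3/(n-1)$.

Under $Q_{n,u_{t_0}}$, the size $j$ is dominated by a $\Poi(K)$ variable. Averaging \eqref{eq:orbit} and using \eqref{eq:early}, we obtain $\tv{\law(M_T)-\pi}\le8/K+o(1)$. Since $K$ was arbitrary, the proof is complete.
\end{proof}

\end{document}
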